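\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Cosmological measurement of neutrino mass for an arbitrary leptonic asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the linear growth of cold matter determines the absolute neutrino mass without any knowledge of the relic asymmetry. At large wave number $k$, the growth rate contains the term $-2\pi G^2\rho_c\sum_i m_i^4/k^3$, where $\rho_c$ is the present density of cold matter. Its coefficient is independent of the neutrino chemical potentials, temperature and mixing, of redshift, and of the expansion history. In $\Lambda$CDM we construct an estimator of $\sum_i m_i^4$ from four finite wave numbers, with explicit error bounds. We also prove that the growth rate at one redshift uniquely fixes the individual masses, the temperature and the moduli of the degeneracy parameters. These are analytic results for the linearized Vlasov--Poisson equations. The new term is small, and we do not forecast its detection.
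\end{abstract}

\maketitle

\section{Introduction}

Cosmology weighs the relic neutrinos collectively. To turn their density into a particle mass one needs their number, which depends on their temperature $T$ and on the degeneracy parameters $\xi=\mu/T$ describing a leptonic asymmetry. None of these quantities has been measured directly.

Lesgourgues, Pastor and Prunet \cite{LPP} pointed out that the extra neutrinos make a small mass easier to see. With a Fisher matrix for one degenerate family at the standard temperature, they found that Planck and the Sloan Digital Sky Survey could detect $m=0.07$ eV if $\xi\gtrsim2.5$. Flavor oscillations and nucleosynthesis have since excluded such large values in the standard thermal history \cite{Dolgov}, although sizeable asymmetries remain possible \cite{QKE}.

On the observational side, the bound in the $\Lambda$CDM model is now $\sum m_i<0.064$ eV \cite{DESI}, and Euclid is expected to reach the minimal mass without help from an asymmetry \cite{Euclid}. These statements assume the standard relic distribution. Masses and degeneracies have been fitted together numerically \cite{joint,Zhang}, as have masses and temperature \cite{Figueroa}. For general distributions, Alvey, Escudero and Sabti \cite{Alvey} found that the microwave background constrains only the effective number of species $N_{\rm eff}$ and the mass density $\rho_\nu$. The bounds also depend on the dark energy model \cite{Qu}.

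In this paper we ask whether some cosmological observable gives the mass itself, whatever the asymmetry. We find that the growth rate $\gamma=\dot\delta/\delta$ of cold matter does. At large comoving wave number,
\beq
\gamma(k,t)=\gamma_0(t)+\frac{\gamma_2(t)}{k^2}
-\frac{2\pi G^2\rho_c}{k^3}\sum_i m_i^4
+{\cal O}\!\left(\frac{\ln k}{k^4}\right),
\label{main}
\eeq
where $\rho_c$ is the present density of cold dark matter and baryons, and $\hbar=c=1$. The functions $\gamma_0$ and $\gamma_2$ depend on the cosmological model, but the third term involves only $\rho_c$ and the masses. There is no threshold in $\xi$, and no need to marginalize over $\xi$ or $T$. We also give a version of this result at finite $k$. Finally, the separability of $m$ and $\xi$, checked locally and numerically in \cite{LPP}, is extended to a global uniqueness theorem for three mixed families of unknown temperature.

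The closest previous work concerns the neutrino wakes behind moving halos \cite{Zhu}. Okoli {\it et al.}~\cite{Okoli} showed for $\xi=0$ that the resulting dynamical friction is a Landau-type effect. It is proportional to $\sum m_i^4$ and is controlled by the occupation of slow neutrinos. This was developed in \cite{NL,NL2,Ge}. The same mechanism lies behind Eq.~(\ref{main}), while the $k^{-2}$ neutrino response is standard \cite{RW,AHB}. We add two observations. The relevant occupation, summed over neutrinos and antineutrinos, does not depend on $\xi$. Moreover, its effect on a growing mode is a total time derivative, so that the past history drops out.

\section{The growth rate}

In terms of $x=q/T$, where $q$ is the comoving momentum and $T$ the present temperature, the summed occupation of neutrinos and antineutrinos is
\beq
F(x,\xi)=\frac{1}{e^{x-\xi}+1}+\frac{1}{e^{x+\xi}+1}
=1-\frac{\sinh x}{\cosh x+\cosh\xi}.
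\label{F}
\eeq
For all $x\geq0$ and all $\xi$ it follows that
\beq
\frac{2}{1+e^x}\leq F(x,\xi)\leq F(0,\xi)=1 .
\label{Fbounds}
\eeq
We let each mass eigenstate be a finite mixture of such distributions, with weights $w_{i\alpha}\geq0$ and $\sum_\alpha w_{i\alpha}=1$. Flavor asymmetries with averaged oscillations correspond to $w_{i\alpha}=|U_{\alpha i}|^2$, and asymmetries in the mass basis to $w_{i\alpha}=\delta_{i\alpha}$. Gravity is sensitive to the distribution of mass in the velocity $u=q/m_i$,
\beq
Q(u)=\sum_{i,\alpha}w_{i\alpha}\,m_i^4\,F(m_iu/T_\alpha,\xi_\alpha),
\qquad
\rho_\nu=\frac{1}{2\pi^2}\int_0^\infty Q\,u^2du .
\label{Q}
\eeq
By Eq.~(\ref{Fbounds}),
\beq
Q(u)\leq Q(0)=M\equiv\sum_i m_i^4 .
\label{M}
\eeq

We use the standard description of late-time growth \cite{Gilbert,Bertschinger,AHB}. Perturbations are linear and Newtonian, massive neutrinos are non-relativistic, baryons are pressureless, and radiation and dark energy are smooth. This applies to modes that were well inside the horizon when the neutrinos became non-relativistic. Earlier physics sets the amplitude of the growing mode at each $k$, which cancels in $\gamma$. Our proofs refer to this system, and relativistic corrections are estimated in Sec.~\ref{mass}.

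Let $a=1$ today, let densities be comoving, and let a prime denote $d/ds$, with $ds=dt/a^2$. Cold matter in a potential $\psi$ obeys $\delta''=\sigma$, where $\sigma=-k^2a^2\psi=4\pi Ga(\rho_c\delta+\delta\rho_\nu)$. Integrating the Vlasov equation along free trajectories gives $\delta\rho_\nu=\rho_cK\sigma$, with
\beq
(K\sigma)(s)=\frac{1}{2\pi^2\rho_c}\int_{-\infty}^s ds_1\,\sigma(s_1)
\int_0^\infty du\,u^2Q(u)\,\frac{\sin ku(s-s_1)}{ku}.
\label{K}
\eeq
We obtain Gilbert's equation in the form
\beq
\delta''=\beta\,(\delta+K\delta''),\qquad \beta=4\pi G\rho_c\,a .
\label{gilbert}
\eeq
The growing mode is defined by $\delta\to1$ and $\delta'\to0$ as $s\to-\infty$, in the radiation era. We call $D$ the corresponding solution of $D''=\beta D$, and set $\gamma_0=\dot D/D$. Since $(D\delta'-\delta D')'=D''K\delta''$, we have the exact relation
\beq
\gamma-\gamma_0=\frac{1}{a^2D\delta}\int_{-\infty}^s D''\,K\delta''\,ds_1 .
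\label{wronskian}
\eeq
Below, unlabelled time integrals run from $-\infty$ to $s$.

Exact solutions of Gilbert's equation are known for special distributions in a matter dominated universe (see \cite{Bertschinger}). In flat $\Lambda$CDM with radiation it can be solved for any $Q$. The Friedmann equation $a'^2=H_0^2(\Omega_ra^2+\Omega_ma^3+\Omega_\Lambda a^6)$ gives
\beq
a''=\kappa^2a+H_0^2\left(\tfrac32\Omega_ma^2+3\Omega_\Lambda a^5\right),
\qquad \kappa=H_0\sqrt{\Omega_r}.
\label{friedmann}
\eeq
Insert $a=\sum_{n\geq1}a_nX^n$, with $X=e^{\kappa s}$ and $a_1>0$. Then $(n^2-1)a_n$ is a polynomial in the earlier $a_j$ with positive coefficients, so every $a_n$ is positive. By Pringsheim's theorem, such a series is singular at the positive point of its circle of convergence. But $a(X)$ is analytic at $X=0$, and along the positive axis as long as $a$ is finite. The series therefore converges at all times.

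Write $p_n=n\kappa$ and $\beta=\sum\beta_ne^{p_ns}$, with $\beta_n>0$. Exponentials are eigenfunctions of $K$:
\beq
Ke^{ps}=\hat K(p)\,e^{ps},\qquad
\hat K(p)=\frac{1}{2\pi^2\rho_c}\int_0^\infty\frac{Q(u)\,u^2du}{p^2+k^2u^2}.
\label{Khat}
\eeq
The solution of Eq.~(\ref{gilbert}) is thus
\beq
\delta=\sum_{n\geq0}d_ne^{p_ns},\qquad d_0=1,\qquad
p_n^2d_n=\sum_{j<n}\beta_{n-j}\left[1+p_j^2\hat K(p_j)\right]d_j .
\label{series}
\eeq
The bracket lies between $1$ and $\rho_m/\rho_c$, where $\rho_m=\rho_c+\rho_\nu$. Hence $d_n$ is at least the coefficient $D_n>0$ of $D$. It is at most the coefficient of the solution $D_m$ of $D_m''=(\rho_m/\rho_c)\beta D_m$, for which all matter is cold. The series for $D_m$ is a Frobenius solution of a linear equation, and converges in the same disk as that for $a$. So Eq.~(\ref{series}) converges at all times, uniformly in $k$.

Positivity also controls the expansion in the neutrino response. Define
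\beq
\eta=\beta\hat K(0)=\frac{2GaA}{\pi k^2},\qquad
A=\int_0^\infty Q\,du=\sum_{i,\alpha}w_{i\alpha}m_i^3T_\alpha\ln(2+2\cosh\xi_\alpha).
\eeq
For $\eta<1$ we find
\beq
\gamma=\gamma_0+\frac{1}{a^2}\sum_{n\geq1}b_n\hat K(p_n)+E,
\qquad |E|\leq\frac{2\eta^2}{1-\eta}\,\gamma_0 ,
\label{first}
\eeq
where the weights
\beq
b_n=\frac{p_n^2D_n}{D^2}\int D''e^{p_ns_1}ds_1>0
\label{bn}
\eeq
depend on neither $k$ nor the shape of $Q$.

To prove this, let $R=\delta/D$, and set
\[
J=D^{-2}\!\int D''KD''=\sum_n b_n\hat K(p_n),\qquad J_0=\hat K(0)\,D^{-2}\!\int D''^2 .
\]
Any series $\sigma$ with non-negative coefficients obeys $0\leq K\sigma\leq\hat K(0)\sigma$. This applies to $D''$, $\delta''$ and $\delta''-D''$. Consequently $0\leq J\leq J_0$, Eq.~(\ref{gilbert}) gives $\delta''\leq RD''/(1-\eta)$, and Eq.~(\ref{wronskian}) shows that $R$ increases with time. Since $\eta$ also increases, Eq.~(\ref{wronskian}) yields
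\beq
\frac JR\leq\frac{R'}{R}\leq\frac JR+J_0\left(\frac{1}{1-\eta}-\frac1R\right)
\leq\frac{J_0}{1-\eta}.
\label{Rbound}
\eeq
Now $\int D''^2\leq\beta\int DD''\leq\beta DD'$, so $J_0\leq\eta D'/D$. Also $D'/D\leq a'/a=\eta'/\eta$, because $(a'D-aD')'=(a''-\beta a)D\geq0$. Integrating Eq.~(\ref{Rbound}) then gives $1-\eta\leq1/R\leq1$. Substituting this back, $a^2E=R'/R-J$ lies between $-\eta J_0$ and $2\eta J_0/(1-\eta)$. With $J_0\leq\eta a^2\gamma_0$, Eq.~(\ref{first}) follows.

\section{Measuring the degeneracy parameters}

We begin with the enhancement of the mass signal, in a fixed $\Lambda$CDM background. Define
\beq
g_n(\xi)=\int_0^\infty x^nF(x,\xi)\,dx\Big/\int_0^\infty x^nF(x,0)\,dx .
\eeq
To first order in $\rho_\nu/\rho_m$, an asymmetry multiplies the suppression of the growth rate by each component by a factor between $g_2(\xi_\alpha)$ and $g_4(\xi_\alpha)$. This holds at every $k$ and every redshift.

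Indeed, the Wronskian of $\delta$ and $D_m$ gives
\beq
\frac{\dot D_m}{D_m}-\gamma=\sum_{n\geq0}c_nS(p_n),\qquad
S(p)=\frac{1}{2\pi^2\rho_m}\int_0^\infty\frac{Q\,k^2u^4\,du}{p^2+k^2u^2},
\eeq
with $c_n=d_n(a^2\delta D_m)^{-1}\int D_m''e^{p_ns_1}ds_1>0$. At first order the $c_n$ are evaluated with $\delta=D_m$ and do not depend on $Q$. Each component contributes to $S$ in proportion to $\int F\,x^4dx/(x^2+y^2)$, with $y=pm_i/(kT_\alpha)$. The ratio
\beq
\frac{F(x,\xi)}{F(x,0)}=1+\frac{(\cosh\xi-1)(1-e^{-x})}{1+2e^{-x}\cosh\xi+e^{-2x}}
\eeq
is non-decreasing in $x$. By Chebyshev's integral inequality, its average cannot decrease when the weight is multiplied by an increasing function. Applying this to the successive weights $F(x,0)\times\{x^2,\ x^4/(x^2+y^2),\ x^4\}$ proves the claim.

The factor $g_2$ is the increase of $\rho_\nu$. For $\xi\geq0$ it equals $[\xi^3+\pi^2\xi-12\,{\rm Li}_3(-e^{-\xi})]/[9\zeta(3)]$, which is $4.50$ at $\xi=2.75$ and $7.19$ at $\xi=3.5$. The errors on $m=0.07$ eV quoted in \cite{LPP} at these points are $59\%$ and $37\%$. Both correspond to $g_2\,\delta m=0.19$ eV. This indicates that the threshold found there reflects a fixed sensitivity to $\rho_\nu$, a quantity which cannot separate $m$ from $\xi$ or $T$.

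The scale dependence of $\gamma$ does separate them, to all orders in $\rho_\nu$. {\em For a given $\Lambda$CDM background and $\rho_c$, the growth rate at one redshift, on any interval of $k$, determines $Q$ within the family (\ref{Q}). If the masses are distinct and the components share an unknown temperature, it determines every non-zero mass, the temperature, and the values $|\xi_\alpha|$ that populate the massive states.}

Suppose that $Q_1\neq Q_2$ give the same $\gamma$ on an interval. For ${\rm Re}\,k^2>0$ we have $|p^2\hat K|\leq\rho_\nu/\rho_c$, so the series (\ref{series}) is analytic there. The two growth rates then agree for all $k>0$. The responses differ by
\beq
\hat K_1(p)-\hat K_2(p)=\frac{B(p/k)}{2\pi^2\rho_ck^2},\qquad
B(y)=\int_0^\infty\frac{(Q_1-Q_2)\,u^2du}{u^2+y^2}.
\eeq
Being analytic, $Q_1-Q_2$ vanishes at $u=0$ to some finite order $N\geq0$. Let $L$ be the integer part of $N/2$, and use
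\beq
\frac{u^2}{u^2+y^2}=\sum_{l=0}^{L}\left(-\frac{y^2}{u^2}\right)^l
+\frac{(-y^2)^{L+1}}{u^{2L}(u^2+y^2)} .
\eeq
The sum contributes to $B$ a polynomial of degree at most $2L$. As $y\to0$, the last term contributes a non-zero multiple of $y^{2L+1}$ for even $N$, and of $y^{2L+2}\ln(1/y)$ for odd $N$. In every case $B(y)$ is asymptotic to a non-zero multiple of $y^r$ or of $y^r\ln(1/y)$, for some integer $r\geq0$. Since $B$ is bounded, the ratio $B(j\kappa/k)/B(\kappa/k)$ tends to $j^r$ as $k\to\infty$, and is bounded in modulus by a constant times $j^r$, uniformly in $j\geq1$.

The coefficients of $Y=(\delta_1-\delta_2)/[\hat K_1(\kappa)-\hat K_2(\kappa)]$ obey $Y_0=0$ and
\beq
p_n^2Y_n=\sum_{1\leq j<n}\beta_{n-j}\left\{\left[1+p_j^2\hat K_1(p_j)\right]Y_j
+\frac{B(j\kappa/k)}{B(\kappa/k)}\,p_j^2\,d_j^{(2)}\right\}.
\eeq
They are dominated by the coefficients of a solution of the equation for $D_m$ with a source that is independent of $k$ and analytic in the same disk. We may therefore take $k\to\infty$ term by term. The limit obeys $Y''=\beta Y+\beta\sum_jj^rp_j^2D_je^{p_js}$, so that
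\beq
\lim_{k\to\infty}\frac{a^2\left(\gamma^{(1)}-\gamma^{(2)}\right)}{\hat K_1(\kappa)-\hat K_2(\kappa)}
=\left(\frac YD\right)'=\sum_{j\geq1}j^rb_j>0 .
\eeq
This contradicts the equality of the growth rates, and so $Q$ is unique.

The parameters are read from the poles of $Q$ in the complex plane. They lie at $u=(T/m_i)[\pm\xi_\alpha+i\pi(2n+1)]$, with residues $-w_{i\alpha}m_i^3T$. All residues have the same sign, so none can cancel. The lowest row in the upper half plane belongs to the heaviest state. Its height is $\pi T/m$ and its residues add up to $-2m^3T$, which fixes $m$ and $T$. The positions and residues along the row fix the $|\xi_\alpha|$ and their weights. We subtract this state from $Q$ and repeat. The signs of the $\xi_\alpha$ cannot be recovered, since $F$ is even in $\xi$.

\section{Measuring the neutrino mass for any degeneracy}
\label{mass}

The uniqueness argument relies on analytic continuation. The combination $M$ can be obtained directly, and without assuming $\Lambda$CDM. {\em Equation (\ref{main}) holds for every distribution (\ref{Q}), to all orders in $\rho_\nu$, in any background for which $a$, $a'$ and $a''$ are continuous and ${\cal O}(e^{\kappa s})$ as $s\to-\infty$, with $\kappa>0$.} This allows any smooth expansion history following an initial radiation era.

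Let $C(\theta)=\int_0^\infty Q(u)\cos(u\theta)\,du$. Two integrations by parts show that $C$ and $dC/d\theta$ are ${\cal O}(\theta^{-2})$ at large $\theta$. Moreover $C(0)=A$, and Fourier inversion gives
\beq
\int_0^\infty C(\theta)\,d\theta=\frac\pi2\,Q(0).
\eeq
The kernel in Eq.~(\ref{K}) is $-(2\pi^2\rho_ck)^{-1}dC/d\theta$, evaluated at $\theta=k(s-s_1)$. Hence $K$ is ${\cal O}(k^{-2})$ in the norm $\|\sigma\|=\sup e^{-\kappa s}|\sigma|$, taken up to the time of observation.

For $\sigma=\delta''$, Eq.~(\ref{gilbert}) reads $\sigma=\beta+V\sigma+\beta K\sigma$, where $V\sigma=\beta\iint\sigma$. Iteration gives $\|V^n\|\leq{\rm const}^n/(n!)^2$, so $1-V$ has a bounded inverse. It follows that $\|\delta''-D''\|={\cal O}(k^{-2})$, and Eq.~(\ref{wronskian}) becomes
\beq
\gamma-\gamma_0=\frac{1}{a^2D^2}\int\sigma K\sigma+{\cal O}(k^{-4}),
\label{quad}
\eeq
where from now on $\sigma=D''=\beta D$. An integration by parts in Eq.~(\ref{K}) gives
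\beq
2\pi^2\rho_c\,K\sigma=\frac{A\,\sigma}{k^2}
-\frac{1}{k^3}\int_0^\infty C(\theta)\,\sigma'(s-\theta/k)\,d\theta .
\eeq
Our assumption on $a$ implies $|\sigma'(s-\theta/k)-\sigma'(s)|\leq{\rm const}\;e^{\kappa s}\min(\theta/k,1)$. In the same norm, therefore,
\beq
K\sigma=\frac{A\,\sigma}{2\pi^2\rho_ck^2}-\frac{Q(0)\,\sigma'}{4\pi\rho_ck^3}
+{\cal O}\!\left(\frac{\ln k}{k^4}\right).
\eeq
In Eq.~(\ref{quad}), the first term gives $\gamma_2=A\int\sigma^2/(2\pi^2\rho_ca^2D^2)$, which depends on the asymmetry and on the past. The second gives a total derivative, $\int\sigma\sigma'=\beta^2D^2/2$. Its contribution to $\gamma$ is
\beq
-\frac{Q(0)\,\beta^2}{8\pi\rho_ca^2k^3}=-\frac{2\pi G^2\rho_c\,Q(0)}{k^3},
\label{coefficient}
\eeq
in which both $a$ and $D$ have cancelled. Since $Q(0)=M$, this proves Eq.~(\ref{main}).

We now return to $\Lambda$CDM and give a version at finite wave numbers $k_1<k_2<k_3<k_4$. With $\ell_j=k_j^{-2}$, define the third divided difference and the estimator
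\beq
[f]=\sum_{j=1}^4\frac{f(k_j)}{\prod_{l\neq j}(\ell_j-\ell_l)},\qquad
\hat M=-\frac{[\gamma]}{2\pi G^2\rho_c\,[k^{-3}]} .
\label{estimator}
\eeq
The bracket annihilates $1$, $k^{-2}$ and $k^{-4}$, so neither $\gamma_0$ nor $\gamma_2$ has to be known. Let $\hat M_1$ be the value of $\hat M$ without the remainder $E$ of Eq.~(\ref{first}). Then, {\em for all values of the $\xi_\alpha$,}
\beq
\frac{2}{1+e^{\bar x}}\leq\frac{\hat M_1}{M}\leq1,\qquad
\bar x=\frac{16}{\pi}\,\frac{m_{\max}}{T_{\min}}\,\frac{a^2H}{k_1}.
\label{bracket}
\eeq

The reason is that $\hat M_1$ is an average of $Q$. Substituting $u=p\lambda$ in Eq.~(\ref{Khat}), and using $\lambda^2\ell/(\lambda^2+\ell)=\lambda^2-\lambda^4/(\lambda^2+\ell)$, we obtain
\beq
[\hat K(p)]=\frac{p}{2\pi^2\rho_c}\int_0^\infty Q(p\lambda)\,\omega(\lambda)\,d\lambda,
\qquad \omega(\lambda)=\frac{\lambda^4}{\prod_j(\lambda^2+\ell_j)} .
\eeq
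Applying the bracket to $\int_0^\infty\{\lambda^2\ell/(\lambda^2+\ell)-\ell\}\,d\lambda=-\frac\pi2\ell^{3/2}$ gives $\int\omega\,d\lambda=-\frac\pi2[k^{-3}]$. Equation (\ref{bn}) gives $\sum b_np_n=D^{-2}\int\sigma\sigma'=\beta^2/2$. Together these yield
\beq
\hat M_1=\langle Q(p\lambda)\rangle ,
\label{average}
\eeq
where $p$ and $\lambda$ are independent, with probabilities proportional to $b_np_n$ and $\omega(\lambda)$. The upper bound in Eq.~(\ref{bracket}) now follows from Eq.~(\ref{M}).

For the lower bound, Eq.~(\ref{Fbounds}) gives $Q(u)\geq2M/(1+e^{m_{\max}u/T_{\min}})$. The right side is convex and decreasing for $u\geq0$, so by Jensen's inequality it suffices to bound $\langle\lambda\rangle$ and $\langle p\rangle$. Replacing every $\ell_j$ by $\ell_1$ multiplies $\omega$ by an increasing function. Hence
\beq
\langle\lambda\rangle\leq\frac{1}{k_1}\,
\frac{\int_0^\infty x^5(1+x^2)^{-4}dx}{\int_0^\infty x^4(1+x^2)^{-4}dx}=\frac{16}{3\pi k_1}.
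\eeq
Next, $\langle p\rangle=\int\sigma\sigma''/\int\sigma\sigma'\leq\sigma''/\sigma'$, because $\sigma''/\sigma'$ increases with time for a positive sum of growing exponentials. Equation (\ref{friedmann}) implies $a''/a+\beta\leq3(a'/a)^2$. With $\sigma\propto aD$ this gives
\beq
\frac{\sigma''}{\sigma}=\frac{a''}{a}+2\frac{a'D'}{aD}+\beta\leq3\,\frac{a'}{a}\,\frac{\sigma'}{\sigma}.
\eeq
Thus $\langle p\rangle\leq3a'/a=3a^2H$, which completes the proof of Eq.~(\ref{bracket}).

The remainder is bounded by inserting Eq.~(\ref{first}) in Eq.~(\ref{estimator}). For $k_j^2=2^{j-1}k_1^2$, the sum $\sum_j\ell_j^2/\prod_{l\neq j}|\ell_j-\ell_l|$ is $11.43\,k_1^2$ and $|[k^{-3}]|=0.239\,k_1^3$. With $\eta$ evaluated at $k_1$,
\beq
|\hat M-\hat M_1|\leq\frac{96\,\eta^2}{1-\eta}\,\frac{\gamma_0\,k_1^3}{2\pi G^2\rho_c},
\label{remainder}
\eeq
which falls as $1/k_1$.

As an example, take one massive state with $m=0.05$ eV, about the smallest value that oscillations allow for the heaviest neutrino. Let $T=1.68\times10^{-4}$ eV, $\Omega_m=0.31$, $h=0.68$, $z=3$ and $k_1=0.2h$ Mpc$^{-1}$. Then $\bar x\simeq0.716$, and $\hat M_1^{1/4}$ lies between $0.90\,m$ and $m$ for every asymmetry. For $|\xi_\alpha|\leq1$ we have $\eta<5\times10^{-5}$, and the bound (\ref{remainder}) is below $0.05M$. By comparison, a mass inferred from $\rho_\nu$ with the asymmetry ignored is too large by the unbounded factor $g_2(\xi)$.

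The same argument applies to wakes. For a source in steady motion with comoving velocity ${\bf v}$, we evaluate Eq.~(\ref{Khat}) at $p=0^+-i{\bf k}\cdot{\bf v}$ and find
\beq
|{\rm Im}\,\hat K|=\frac{|{\bf k}\cdot{\bf v}|}{4\pi\rho_ck^3}\;Q\!\left(\frac{|{\bf k}\cdot{\bf v}|}{k}\right).
\eeq
For $\xi=0$ this is the result of \cite{Okoli}. With the mass and temperature above and $v\leq300$ km s$^{-1}$, Eq.~(\ref{Fbounds}) confines the last factor between $0.85M$ and $M$. In the steady-flow approximation, an asymmetry of any size therefore shifts the mass inferred from a wake by only about $4\%$.

Some assumption about the spectrum is needed for a two-sided measurement. Ours is that neutrinos and antineutrinos have opposite chemical potentials. For another smooth, rapidly decreasing spectrum, Eq.~(\ref{coefficient}) weights each $m_i^4$ by the summed occupation $F_i(q)$ at $q=0$. The familiar rescaling \cite{CDW} $m_i\to\chi m_i$, $F_i(q)\to\chi^{-4}F_i(q/\chi)$ leaves $Q$ unchanged, so no upper bound on the mass can hold for all spectra. A lower bound survives, in the spirit of Tremaine and Gunn \cite{TG}. With two populated states per mass, the Pauli principle gives $F_i\leq2$, and Eq.~(\ref{average}) implies
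\beq
\sum_im_i^4\geq\tfrac12\hat M_1
\eeq
for any isotropic spectrum. The rescaling with $\chi^4=1/2$, at large $k_1$, shows that the factor cannot be improved.

Finally, we estimate the relativistic correction to Eq.~(\ref{main}). Unlike the results above, this is a formal expansion in $1/k$, which drops free-streaming transients and the decaying mode. We use the Newtonian gauge equations of \cite{MB}, with conformal time $\tau$, potentials $\psi\simeq\phi$, comoving energy $\epsilon$ and direction cosine $\mu$. Writing $\delta F=(\epsilon^2\psi/q)\,\partial_qF+g$, the Boltzmann equation becomes
\beq
\partial_\tau g+ik\mu\,\frac q\epsilon\,g=-\frac{\partial_qF}{q}\,\partial_\tau(W\psi),
\qquad W=\epsilon^2+q^2=a^2m^2+2q^2 .
\eeq
At order $1/k$, the part of $g$ even in $\mu$ is the right side multiplied by $\pi\epsilon\,\delta_D(\mu)/(kq)$. The density and anisotropic stress source $\psi$ with the weight $\epsilon-(3\mu^2-1)q^2/\epsilon$, which equals $W/\epsilon$ at $\mu=0$. The integrand of the Wronskian is then proportional to $W\psi\,\partial_\tau(W\psi)$, again a total derivative. The only change in the $k^{-3}$ term is
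\beq
m^4\to\int_0^\infty dq\,(-\partial_qF)\left(m^2+\frac{2q^2}{a^2}\right)^2
=m^4+\frac{4m^2T^2}{a^2}\left(\frac{\pi^2}{3}+\xi^2\right)+{\cal O}\!\left(\frac{T^4}{a^4}\right).
\eeq
For $m=0.05$ eV the relative correction is $1.5\times10^{-4}(1+z)^2(1+3\xi^2/\pi^2)$.

\section{Conclusions}

An unknown leptonic asymmetry places no limit of principle on a cosmological measurement of the neutrino mass. The $k^{-3}$ term of the linear growth rate gives $\sum m_i^4$, with a coefficient fixed by Newton's constant and the cold matter density. It is the same for all degeneracy parameters, temperatures, mixing angles and smooth dark energy models. In $\Lambda$CDM, four wave numbers estimate it with the errors (\ref{bracket}) and (\ref{remainder}). The full scale dependence at one redshift determines the separate masses, the temperature and the $|\xi_\alpha|$.

These results remove a model dependence, but they do not reduce present statistical errors. For the parameters used above, the term in question is
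\beq
\frac{2\pi G^2\rho_cM}{k^3}\simeq1.7\times10^{-4}\,H_0\;
\frac{M}{(0.05~{\rm eV})^4}\left(\frac{0.1h~{\rm Mpc}^{-1}}{k}\right)^3 .
\eeq
This is far below the precision of current growth measurements, and non-linear evolution and galaxy bias would have to be modelled to the same level. Wakes may be a closer target, since they are forecast to reach a signal-to-noise ratio of order one for $m\gtrsim0.04$ eV with idealized three-dimensional matter maps \cite{NL2}. A mass obtained in either way could be compared with $\rho_\nu$ to measure the relic neutrino abundance, which current bounds have to assume.

\end{document}
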